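\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pe}{\partial_{\mathbf{e}}}

\begin{document}
\title[Global regularity in unidirectional Euler-alignment flows]{Thresholds for global regularity in unidirectional Euler-alignment flows with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unidirectional solutions of the pressureless Euler-alignment system on the torus, in any dimension $d$. For the kernel $|z|^{-d-\alpha}$ in the supercritical range $0<\alpha<1$, we prove that all smooth data with positive density generate global smooth solutions, and that these solutions flock exponentially fast. More generally, for kernels comparable to a radially nonincreasing one, all such data generate global smooth solutions if and only if the kernel is not integrable. For integrable kernels we identify the critical threshold.
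\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the Euler-alignment system
\begin{equation}\label{EA}
\left\{
\begin{array}{l}
\partial_t\rho+\nabla\cdot(\rho\mathbf u)=0,\qquad t>0,\quad x\in\T^d=\R^d/\mathbb Z^d,\\[1mm]
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=\mathrm{p.v.}\displaystyle\int_{\R^d}\phi(z)\big(\mathbf u(x+z)-\mathbf u(x)\big)\rho(x+z)\,dz.
\end{array}\right.
\end{equation}
It is the hydrodynamic form of the Cucker--Smale flocking model \cite{CS,HT}, with density $\rho$ and velocity $\mathbf u$. Throughout, the kernel $\phi$ is measurable and
\begin{equation}\label{levy}
\phi(z)=\phi(-z)\ge0,\qquad \int_{\R^d}\min\{1,|z|^2\}\,\phi(z)\,dz<\infty.
\end{equation}
A flow is \emph{unidirectional} if $\mathbf u=u(t,x)\ee$ for a fixed unit vector $\ee$. Both $\rho$ and $u$ still depend on all $d$ variables. With $\pe=\ee\cdot\nabla$ and
$$
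\LL f(x)=\frac12\int_{\R^d}\big(2f(x)-f(x+z)-f(x-z)\big)\phi(z)\,dz,
$$
the system becomes
\begin{equation}\label{main}
\left\{
\begin{array}{l}
\partial_t\rho+\pe(\rho u)=0,\\
\partial_tu+u\pe u=u\LL\rho-\LL(\rho u).
\end{array}\right.
\end{equation}
We take initial data
\begin{equation}\label{data}
\rho_0,u_0\in C^\infty(\T^d),\qquad \min\rho_0>0,
\end{equation}
and ask when the alignment force prevents shocks.

In one dimension much is known. For regular kernels there is a critical threshold: solutions are global exactly when $u_0'+\phi*\rho_0\ge0$ \cite{CCTT}. Tan \cite{Tan1} treated weakly singular kernels. For the fractional kernel
\begin{equation}\label{frac}
\phi(z)=|z|^{-d-\alpha},\qquad 0<\alpha<2,
\end{equation}
Do, Kiselev, Ryzhik and Tan \cite{DKRT} and Shvydkoy and Tadmor \cite{ST} showed that no threshold condition is needed when $d=1$.

For $d\ge2$ and the kernel \eqref{frac}, global solutions of \eqref{EA} were obtained under smallness assumptions in \cite{DMPW,Sh}. Lear and Shvydkoy introduced unidirectional flows as a class in which large data can be treated. They found the threshold for smooth kernels \cite{LS1} and proved global regularity for $1<\alpha<2$ \cite{LS2}. Lear \cite{Le} studied a special class of data for $\alpha=1$, and Li, Miao, Tan and Xue \cite{LMTX} settled $\alpha=1$ for all data. For $0<\alpha<1$ they proved a conditional result: the solution stays smooth as long as $u$ is bounded in $C^\sigma$ for some $\sigma>1-\alpha$. The maximum principle bounds $u$ only in $L^\infty$, so this range is called supercritical. To our knowledge, global regularity in this range has remained open.

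We have two aims: i) to settle the supercritical case; ii) to determine which kernels remove the threshold. Our first results are the following.

\begin{theorem}[\textbf{Local existence}]\label{thm1}
Assume \eqref{levy} and \eqref{data}. Then \eqref{main} has a unique maximal solution $\rho,u\in C^\infty([0,T^*)\times\T^d)$, and $\rho>0$. If $T^*<\infty$, then
$$\limsup_{t\to T^*}\big(\|\nabla\rho(t)\|_\infty+\|\nabla u(t)\|_\infty\big)=\infty.$$
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge1$ and let $\phi$ be the kernel \eqref{frac} with $0<\alpha<1$. Then $T^*=\infty$ for all data \eqref{data}. Set $\bar u=\int\rho_0u_0/\int\rho_0$. There is a positive $\rho_\infty\in C^\infty(\T^d)$ such that, for every $k$ and some $C_k,c_k>0$,
\begin{equation}\label{flock}
\|u(t)-\bar u\|_{C^k}+\|\rho(t,\cdot+t\bar u\ee)-\rho_\infty\|_{C^k}\le C_k\exp(-c_kt).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
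Assume \eqref{levy}, \eqref{data} and $\phi\in L^1(\R^d)$. Set
$$G_0=\pe u_0+\phi*\rho_0.$$
If $\min G_0>0$, then $T^*=\infty$. If $\min G_0<0$, then $T^*\le-1/\min G_0$.
\end{theorem}

We add some comments on these statements.

\medskip\noindent
i) Theorem \ref{thm2} needs no smallness and no relation between $\rho_0$ and $u_0$. Together with \cite{LS2,LMTX} it covers all $0<\alpha<2$.

\medskip\noindent
ii) Theorem \ref{thm3} extends the thresholds of \cite{LS1,Tan1} to all integrable kernels in all dimensions. Its blow-up half follows the known one-dimensional argument.

\medskip\noindent
iii) Positivity of $\rho_0$ cannot be dropped from Theorem \ref{thm2}. Data with vacuum can blow up already for $d=1$ \cite{AC,Tan2}.

\medskip\noindent
iv) We do not treat the borderline case $\min G_0=0$, or solutions of \eqref{EA} that are not unidirectional.

\medskip
The proofs start from an idea that Lee and Liu \cite{LL} used for traffic models with look-ahead. They follow the extreme values of the slope of the solution. At one extremum the nonlocal term has a sign, so one differential inequality closes by itself, and the resulting bound is inserted into the other inequality.

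We apply this scheme to the slopes of $m=-\int_0^t\rho u\,ds$. This function solves a scalar equation,
$$
\partial_tm+(\rho_0+\pe m)\big(\LL m+\Psi(x,m)\big)=0,
$$
where $\Psi$ is determined by the data. The inequalities for the longitudinal slope $\pe m=\rho-\rho_0$ close by themselves and give the known density bounds. The main observation is that these bounds then close the inequalities for the \emph{transverse} slopes. Since $u=\LL m+\Psi(x,m)$, a bound on $\nabla m$ puts $u$ in $C^{1-\alpha}$, and the supercritical problem becomes critical. We finish by propagating a modulus of continuity for all the slopes.

The argument uses neither homogeneity nor smoothness of the kernel. It applies under the following assumptions.

\medskip\noindent
$(H_1)$. $\phi$ satisfies \eqref{levy}, and $\phi_0\le\phi\le\Lambda\phi_0$ for a constant $\Lambda$ and a radial nonincreasing function $\phi_0\geq 0$.

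\smallskip\noindent
$(H_2)$. $\int_{\R^d}\phi\,dz=\infty$.

\begin{theorem}\label{thm4}
Under $(H_1)$--$(H_2)$, we have $T^*=\infty$ for all data \eqref{data}. If in addition
\begin{equation}\label{pos}
\phi\ge\phi_*>0\quad\text{on }[-\tfrac12,\tfrac12]^d,
\end{equation}
then \eqref{flock} holds.
\end{theorem}

Theorem \ref{thm2} is a special case. By Theorems \ref{thm3} and \ref{thm4}, a kernel satisfying $(H_1)$ gives global solutions for all data \eqref{data} if and only if it is not integrable. This appears to be new even for $d=1$, where the extensions of \cite{DKRT} in \cite{AR,MTX} impose regularity and scaling conditions on $\phi$.

Several tools come from earlier work. The transported ratio $F$ below and the density bounds go back to \cite{DKRT,ST,LS2}. In one dimension, Leslie and Tan \cite{LT} reduced the system to a scalar equation for the cumulative mass. An integrated Lagrangian form of unidirectional flows with smooth kernels is used in \cite{LLST}. The modulus of continuity method is due to Kiselev, Nazarov and Volberg \cite{KNV}. It was extended to general kernels in \cite{DKSV} and to alignment in \cite{DKRT}, and several moduli are propagated at once in \cite{LMTX}. Our additions are the bound on the transverse slopes and a construction of the modulus for every kernel satisfying $(H_1)$--$(H_2)$.

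Section 2 contains the scalar reduction and the proof of Theorem \ref{thm1}. The other theorems are proved in Section 3.

\section{Local wellposedness and continuation}
Functions on $\T^d$ are identified with periodic functions on $\R^d$. Put
$$F_0=\frac{\pe u_0-\LL\rho_0}{\rho_0}.$$
For $(x,\mu)\in\T^d\times\R$, define $s=s(x,\mu)$ and $\Psi(x,\mu)$ by
$$
\int_0^s\rho_0(x+\tau\ee)\,d\tau=\mu,\qquad
\Psi(x,\mu)=u_0(x)+\int_0^s(\rho_0F_0)(x+\tau\ee)\,d\tau.
$$
Both are smooth because $\min\rho_0>0$. We have $\rho_0(x+s\ee)\,\partial_\mu s=1$ and $\rho_0(x+s\ee)(1+\pe s)=\rho_0(x)$. Hence
\begin{equation}\label{Psi}
\Psi(x,0)=u_0,\qquad \Psi_\mu=F_0(x+s\ee),\qquad \pe\Psi-\rho_0\Psi_\mu=\LL\rho_0.
\end{equation}

\begin{lemma}\label{red}
Smooth solutions of \eqref{main} with data \eqref{data} correspond one to one to smooth solutions $m$ of
\begin{equation}\label{scalar}
\left\{
\begin{array}{l}
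m_t+\rho u=0,\qquad m(0,\cdot)=0,\\
\rho=\rho_0+\pe m,\qquad u=\LL m+\Psi(x,m).
\end{array}\right.
\end{equation}
The function $F=\Psi_\mu(x,m)$ takes values in $[\min F_0,\max F_0]$, and
\begin{equation}\label{F}
\pe u=\LL\rho+F\rho,\qquad (\partial_t+u\pe)F=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=-\int_0^t\rho u\,ds$. The continuity equation with its initial condition is equivalent to $\rho=\rho_0+\pe m$. Assume it holds and set $U=\LL m+\Psi(x,m)$. By \eqref{Psi},
$$U_t=-\LL(\rho u)-F\rho u,\qquad \pe U=\LL\rho+F\rho.$$
Therefore $U_t+u\pe U=u\LL\rho-\LL(\rho u)$ and $U(0)=u_0$. So the equation for $u$ holds if and only if $(\partial_t+u\pe)(u-U)=0$, that is, if and only if $u=U$.

Finally, $(\partial_t+u\pe)m=-\rho_0u$. Thus
$$(\partial_t+u\pe)F=u\,\partial_\mu(\pe\Psi-\rho_0\Psi_\mu)=0.\qedhere$$
\end{proof}

Along characteristics, $\dot\rho=-\rho\,\pe u$, so smooth solutions have $\rho>0$. Below, $\partial^\nu$ denotes a derivative in space \emph{and time}, and
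$$
X_k(t)=\max_{|\nu|=k}\|\partial^\nu m(t)\|_\infty,\qquad
Z_k=\|1/\rho\|_\infty+X_0+\dots+X_k.
$$
We write $C(\cdot)$ for nondecreasing functions that depend only on $\rho_0$, $\Psi$ and the order of differentiation.

We shall often use a standard fact (cf.\ \cite{CE}). The maximum over $\T^d$ of finitely many smooth functions is locally Lipschitz in $t$. For almost every $t$, its derivative equals the time derivative of a maximizing function at a maximum point.

\begin{lemma}[A priori estimates]\label{apriori}
Let $m$ be a smooth solution of \eqref{scalar} with $\rho>0$. For $|\nu|=k\ge1$, the function $Q=\partial^\nu m$ satisfies
\begin{equation}\label{Q}
Q_t+u\pe Q+\rho\LL Q=R_\nu,\end{equation}
where, with $J=\min\{\|\nabla_{t,x}\rho\|_\infty,\|\nabla_{t,x}u\|_\infty\}$,
\begin{equation}\label{R}
|R_\nu|\le
\begin{cases}
C(Z_1),&k=1,\\
C(Z_1)(1+J)(1+X_2),&k=2,\\
C(Z_{k-1})(1+X_k),&k\ge3.
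\end{cases}
\end{equation}
Moreover, $\dot X_k\le\max_{|\nu|=k}\|R_\nu\|_\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Differentiating \eqref{scalar} gives \eqref{Q} with
$$
R_\nu=-u\,\partial^\nu\rho_0-\rho\,\partial^\nu[\Psi(x,m)]
-\sum_{0<\beta<\nu}\binom{\nu}{\beta}\partial^\beta\rho\;\partial^{\nu-\beta}u.
$$
In this expression we write $u=-m_t/\rho$. Derivatives of $\rho$ and $u$ of order $i\ge1$ are then bounded by $C(Z_i)(1+X_{i+1})$. When $k\ge3$, at most one factor in each product of the sum has order $k-1$. This proves \eqref{R}.

At a point where $\pm Q=X_k$ we have $\nabla Q=0$ and $\pm\LL Q\ge0$, which gives the last claim.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Keep $\Psi$ fixed and replace $\LL$ in \eqref{scalar} by $\LL_\varepsilon-\varepsilon\Delta$, where $\LL_\varepsilon$ has the kernel $\phi\,\mathbf 1_{|z|>\varepsilon}$. While $\rho>0$, this is a quasilinear parabolic equation with a bounded nonlocal term of order zero. By standard parabolic theory it has a local smooth solution, which continues as long as every $Z_k$ stays bounded.

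Lemma \ref{apriori} applies to this solution, since its proof uses only that the operator commutes with derivatives and is nonnegative at a maximum. The operators $\LL_\varepsilon-\varepsilon\Delta$ map $C^{k+2}$ to $C^k$ uniformly for $\varepsilon\le1$. Hence each $Z_k(0)$, computed from the equation, is bounded uniformly in $\varepsilon$.

The lemma gives $\dot Z_2\le C(Z_2)$, so $Z_2$ is bounded on an interval independent of $\varepsilon$. By induction and Gronwall's inequality, all $Z_k$ are bounded on the same interval. A subsequence therefore converges to a smooth solution of \eqref{scalar}.

The difference $w=m^1-m^2$ of two solutions satisfies
$$w_t+u^2\pe w+\rho^1\LL w=-\rho^1\big(\Psi(x,m^1)-\Psi(x,m^2)\big),$$
where superscripts label the solutions. Thus $\frac{d}{dt}\|w\|_\infty\le C\|w\|_\infty$, and $w=0$. The last assertion of the theorem is part of the next corollary. \qed

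\begin{corollary}\label{cor}
If $T^*<\infty$, then both $Z_1+J$ and $\|\nabla\rho\|_\infty+\|\nabla u\|_\infty$ are unbounded on $[0,T^*)$.
\end{corollary}

\begin{proof}
If $Z_1+J$ is bounded, Lemma \ref{apriori} bounds every $Z_k$. Then $(\rho,u)$ has a smooth limit at $T^*$ with positive density, and the solution can be continued. This is a contradiction.

Suppose that $\nabla\rho$ and $\nabla u$ are bounded. The integral form in \eqref{EA} shows that $\|u\|_\infty\le\|u_0\|_\infty$. The continuity equation then bounds $\rho$, $1/\rho$ and $\rho_t$. The formula $m=-\int_0^t\rho u\,ds$ bounds $X_0+X_1$. So $Z_1+J$ is bounded, which we have just excluded.
\end{proof}

\section{Thresholds and global regularity}
\subsection{Bounds for the slopes}
We need a quantitative form of the sign of $\LL$ at a maximum. It is a simple variant of the nonlinear maximum principle of \cite{CV}.

\begin{lemma}\label{sign}
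For each real $\lambda<\int\phi$ there is $\chi\in C^\infty(\T^d)$ with the following property. If $Q\in C^2(\T^d)$ and $Q(x)=\|Q\|_\infty$, then
$$\LL Q(x)\ge\lambda\|Q\|_\infty-\int_{\T^d}Q(x+z)\chi(z)\,dz.$$
\end{lemma}

\begin{proof}
Choose $r>0$ with $\lambda'=\int_{|z|>r}\phi>\lambda$. Let $\chi_0\in L^1(\T^d)$ be the periodization of $\phi\,\mathbf 1_{|z|>r}$. The integrand in $\LL Q(x)$ is nonnegative, so
$$\LL Q(x)\ge\lambda'\|Q\|_\infty-\int_{\T^d}Q(x+z)\chi_0(z)\,dz.$$
Now take a smooth $\chi$ with $\|\chi-\chi_0\|_{L^1}\le\lambda'-\lambda$.
\end{proof}

\begin{lemma}\label{slopes}
Suppose that $\int\phi+\min F_0>0$, where $\int\phi=\infty$ is allowed.

i) $Z_1$ is bounded on $[0,\min\{T,T^*\})$ for every finite $T$.

ii) If \eqref{pos} holds and $\bar u=0$, then $Z_1$ is bounded on $[0,T^*)$ and $\|u(t)\|_\infty\le C\exp(-ct)$.
\end{lemma}

\begin{proof}
i) Fix $\lambda<\int\phi$ with $c_0=\lambda+\min F_0>0$. Let $\rho_+$ and $\rho_-$ be the maximum and minimum of $\rho$. By \eqref{F},
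$$\rho_t+u\pe\rho=-\rho(\LL\rho+F\rho).$$
At the maximum we use Lemma \ref{sign} and the conservation of $\bar\rho=\int\rho$. At the minimum we use $\LL\rho\le0$. This gives
$$
\dot\rho_+\le-\rho_+\big(c_0\rho_+-\|\chi\|_\infty\bar\rho\big),\qquad
\dot\rho_-\ge-\|F_0\|_\infty\rho_-^2.
$$
So $\rho_+$ is bounded uniformly in time, and $1/\rho_-$ grows at most linearly. Since $u$ is bounded, $m_t=-\rho u$ and $m$ are bounded on our interval.

We insert these bounds into the equation for $q=\pm\partial_im$:
$$q_t+u\pe q=-\rho(\LL q+Fq)\mp\big(\rho\,\Psi_{x_i}(x,m)+u\,\partial_i\rho_0\big).$$
At a point where $q=\|q\|_\infty$, Lemma \ref{sign} and an integration by parts give
$$\LL q+Fq\ge c_0\|q\|_\infty-\|\nabla\chi\|_{L^1}\|m\|_\infty.$$
Hence $\frac d{dt}\|q\|_\infty\le-\rho\,(c_0\|q\|_\infty-C)$, with $\rho$ evaluated at that point. Here $C$ depends only on the data, the kernel and the bounds for $m$, $u$ and $1/\rho$. Since $q(0)=0$, we obtain $\|q\|_\infty\le C/c_0$.

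ii) By \eqref{pos}, $\LL\rho\le\phi_*(\rho_--\bar\rho)$ at the minimum. Thus
$$\dot\rho_-\ge\rho_-\big(\phi_*\bar\rho-(\phi_*+\|F_0\|_\infty)\rho_-\big),$$
and $1/\rho$ is bounded uniformly in time. Evaluating \eqref{EA} at the extrema of $u$ gives
$$\frac d{dt}(\max u-\min u)\le-\phi_*\bar\rho\,(\max u-\min u).$$
Since $\LL$ is symmetric, $\int\rho u=0$ for all $t$. So $\|u\|_\infty$ decays exponentially and $m$ is bounded uniformly in time. The bound on $q$ is then uniform too.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Here $\LL f=\|\phi\|_{L^1}f-\phi*f$, and therefore $\int\phi+F_0=G_0/\rho_0$.

Let $\min G_0>0$. Lemma \ref{slopes} bounds $Z_1$ on bounded time intervals. Since $\LL$ is bounded on $L^\infty$, the formula $u=\LL m+\Psi(x,m)$ bounds $\nabla_{t,x}u$ there. Corollary \ref{cor} gives $T^*=\infty$.

Let $G_0(x_0)<0$. Along the characteristic from $x_0$, \eqref{F} gives
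$$\frac d{dt}\frac1\rho=\frac{\LL\rho}{\rho}+F_0(x_0)\le\frac{G_0(x_0)}{\rho_0(x_0)}.$$
So $0<\rho_0(x_0)/\rho\le1+tG_0(x_0)$ for all $t<T^*$. \qed

\subsection{A modulus of continuity}
From now on we assume $(H_1)$--$(H_2)$. For $r>0$ and $\xi\ge0$ let
$$p_r(\xi)=\int_0^\xi(1-s/r)_+\,ds,\qquad v_r(\xi)=\min\{\xi,r\}^2.$$
Note that $\frac12\min\{\xi,r\}\le p_r(\xi)\le\min\{\xi,r\}$.

By a \emph{modulus} we mean a finite linear combination $\omega$ of these functions with positive coefficients. It is bounded, Lipschitz and nondecreasing, and $s\mapsto\omega(\sqrt s)$ is concave. We extend $\omega$ to an odd function on $\R$ and write $\omega'$ for its right derivative. For $\xi>0$ define three quantities, each linear in $\omega$:
\begin{align*}
D[\omega]&=\int_{z_1>0}\big(2\omega(\xi)-\omega(\xi+2z_1)-\omega(\xi-2z_1)\big)\phi_0(z)\,dz,\\
A[\omega]&=\int\big(\omega(\sqrt{\xi^2+|z|^2})-\omega(\xi)\big)\phi(z)\,dz,\\
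\Omega[\omega]&=\int\min\{|z|,\xi\}\,\omega(|z|)\,\phi(z)\,dz.
\end{align*}
They will measure the dissipation, the effect of the variable coefficient $\rho$, and the increments of $u$. The negative part of the bracket in $D$ is $O(\min\{1,z_1^2\})$, so $D$ is well defined in $(-\infty,\infty]$.

\begin{lemma}\label{modulus}
For every $\Gamma\ge1$ there are a modulus $\omega$ and $r_*\in(0,1]$ such that:

i) $\omega(\xi)=a\xi-b\xi^2$ for small $\xi\ge0$, with $a,b>0$;

ii) $\omega(r_*)>\Gamma$, and $\omega(\xi)>\Gamma\xi$ for $0<\xi\le r_*$;

iii) at every $\xi\in(0,r_*)$ with $\omega(\xi)\le\Gamma$,
\begin{equation}\label{key}
D[\omega]>\Gamma\Big(\omega\,(1+A[\omega])+\omega'\min\{\omega,\ \Omega[\omega]+\xi\}\Big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ depend only on $d$ and $\Lambda$. Set
$$
N(r)=\int_{|z|>r}\phi,\qquad B(r)=\int_0^rN(s)\,ds,\qquad W(r)=\int_0^r2sN(s)\,ds.
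$$
Then $B(r)=\int\min\{|z|,r\}\phi\le\infty$ and $W(r)=\int\min\{|z|,r\}^2\phi<\infty$. For $\xi\le r$ put
$$
E(\xi,r)=\int\min\Big\{\frac{|z|^2}{\xi},|z|,r\Big\}\phi\,dz=\frac{W(\xi)}\xi+\int_\xi^rN.
$$
Comparing integrands, we find
\begin{equation}\label{E}
rN(r)\le \frac{W(r)}r\le E(\xi,r)\le\min\Big\{B(r),\frac{W(r)}\xi\Big\}.
\end{equation}
By $(H_2)$ and the continuity of $N$, there are radii $r_k\downarrow0$ with $N(r_k)=2^k$. We shall take $r_*=r_{k_0}\le1$ with $k_0$ large.

\smallskip
\emph{Estimates for the building blocks.} Let
$$\kappa(s)=2\omega(\xi)-\omega(\xi+s)-\omega(\xi-s).$$
If $\kappa\ge h\ge0$ with $h$ nondecreasing, integration over the cone $2z_1>|z|$ gives $D[\omega]\ge c\int h(|z|)\phi$.

Let $\omega$ be $p_r$ or $v_r$, with $r\le\xi$. Then $\kappa(s)\ge\omega(\xi)\mathbf 1_{s>\xi}$, so
\begin{equation}\label{sat}
D[\omega]\ge c\,\omega(\xi)N(\xi),\qquad A[\omega]=\omega'(\xi)=0.
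\end{equation}

Now let $\xi<r$. For $p_r$ we have
$$r\kappa'(s)=\min\{\xi+s,r\}-\min\{|\xi-s|,r\}.$$
This is nonnegative, and it is at least $\min\{s,\xi\}$ when $s\le r$. Hence $\kappa(s)\ge\frac\xi{2r}\min\{s^2/\xi,s,r\}$. Since also $\sqrt{\xi^2+|z|^2}-\xi\le\min\{|z|^2/\xi,|z|\}$, we get
\begin{equation}\label{p}
D[p_r]\ge c\,\frac\xi r E(\xi,r),\qquad A[p_r]\le E(\xi,r).
\end{equation}
For $v_r$ we have $\kappa(s)\ge-2s^2$ when $s\le\xi$, and $\kappa(s)\ge-4\xi\min\{s,r\}$ when $s>\xi$. Hence
\begin{equation}\label{v}
D[v_r]\ge-C\xi E(\xi,r)\ge-CW(r),\qquad A[v_r]\le W(r).
\end{equation}

We distinguish three cases. Only the first is needed for Theorem \ref{thm2}.
\begin{itemize}
\item[(a)] $B(1)<\infty$.
\item[(b)] $B(1)=\infty$, and $W(r)<r$ for all small $r$.
\item[(c)] $W(r)\ge r$ for arbitrarily small $r$.
\end{itemize}

\smallskip
\emph{Cases (a) and (b).} Put $B_k=B(r_k)$ in case (a) and $B_k=1$ in case (b). Let
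$$\omega=\gamma\sum_{k=k_0}^K\frac{2^k}{B_k}\,p_{r_k}.$$
We first check that
\begin{equation}\label{div}
\sum_k\frac{2^kr_k}{B_k}=\infty.
\end{equation}
We have $\int_{r_{k+1}}^{r_k}N\le2^{k+1}r_k$, which settles case (b). In case (a) it shows that the terms are at least $\frac12(1-B_{k+1}/B_k)$. These have an infinite sum because $B_k\to0$.

Given $\gamma$ and $k_0$, we can therefore choose $K$ with $\omega(r_*)>\Gamma$. Then ii) follows by concavity, and i) is clear. The estimates below do not depend on $K$.

Fix $\xi<r_*$. Let $j$ be the largest index in $[k_0,K]$ with $r_j>\xi$, and put $\theta=\gamma2^j/B_j$. Since $B_k\ge B_j$ for $k\le j$, the terms with $k\le j$ contribute at most $2\theta\xi$ to $\omega(\xi)$. Also
$$\omega'(\xi)\le2\theta,\qquad \omega(\xi)\ge\theta\xi/2.$$
Every term contributes nonnegatively to $D$. We use \eqref{p} and \eqref{E} for $k=j$, and \eqref{sat} with $N(\xi)\ge2^j$ for $k>j$. This yields
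\begin{equation}\label{Dlow}
D[\omega]\ge c\,\theta\frac\xi{r_j}E(\xi,r_j),\qquad D[\omega]\ge c\,2^j\omega(\xi).
\end{equation}

In case (a), \eqref{p} and \eqref{E} give $A[\omega]\le2\gamma2^j$. Moreover
$$\Omega[p_r]\le\min\{\xi,r\}\,B(\max\{\xi,r\}).$$
Summing separately over $k\le j$ and $k>j$, we obtain
$$\Omega[\omega]\le2\gamma2^j\xi+2\omega(\xi)B_j\le6\omega(\xi)B_j.$$
Hence $\omega'(\Omega[\omega]+\xi)\le(12\gamma2^j+4)\omega$.

In case (b), take $k_0$ so large that $W(r)<r$ for $r\le r_*$. Then $2^kr_k\le1$ by \eqref{E}, and so $\int_{r_{k+1}}^{r_k}N\le2$. It follows that $E(\xi,r_k)\le E(\xi,r_j)+2(j-k)$ for $k\le j$. Therefore
$$\omega'+A[\omega]\le C\gamma2^j\big(1+E(\xi,r_j)\big).$$
If $j<K$, then $\xi\ge r_{j+1}$ and $E(\xi,r_j)\le3$. If $j=K$, then $\omega(\xi)\le2\theta\xi$, and the first bound in \eqref{Dlow} gives
$$\gamma2^j\omega(\xi)E(\xi,r_j)\le2\gamma\theta\frac\xi{r_j}E(\xi,r_j)\le C\gamma D[\omega].$$

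In both cases, by \eqref{Dlow}, the right side of \eqref{key} is at most
$$C\Gamma(\gamma+2^{-k_0})D[\omega].$$
Taking $\gamma$ small and $k_0$ large proves iii).

\smallskip
\emph{Case (c).} Write $W_k=W(r_k)$. We claim that
\begin{equation}\label{div2}
\sum_k\frac{2^kr_k^2}{W_k+r_k}=\infty.
\end{equation}
Otherwise the tail from $k$ on is at most $1/10$ for all large $k$. Then
$$W_k\le2\sum_{l\ge k}2^lr_l^2\le\tfrac15(W_k+r_k),$$
so $2^kr_k^2\le W_k\le r_k/4$. For $r_{k+1}\le r\le r_k$ this implies
$$W(r)\le W_{k+1}+2^{k+1}r^2\le3r/4,$$
contrary to (c).

We now take
$$
\omega=Hp_r+v,\qquad H=\frac\delta r,\qquad v=\gamma\sum_{k=k_0}^K\frac{2^k}{W_k+r_k}\,v_{r_k}.
$$
The parameters are chosen in the order $\delta,\gamma,k_0,K,r$. We require $r_*<\delta/(2\Gamma)$, and use \eqref{div2} to choose $K$ with $v(r_*)>\Gamma$. Finally, $r<r_K$ is small and satisfies $W(r)\ge r$. Then i) holds. So does ii), because $Hp_r(\xi)\ge\delta\xi/(2r_*)$ for $\xi\le r_*$.

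Let $r\le\xi<r_*$. We have $\sum_{k\geq k_0,\ r_k>\xi}2^k\le2N(\xi)$. Hence \eqref{sat} and \eqref{v} give
$$D[\omega]\ge(c\delta-C\gamma)N(\xi),\qquad A[\omega]+\omega'\le C\gamma N(\xi).$$
If $\omega(\xi)\le\Gamma$, the right side of \eqref{key} is at most $\Gamma^2(2^{-k_0}+C\gamma)N(\xi)$. So \eqref{key} holds once $\gamma$ and $2^{-k_0}$ are small compared with $\delta/\Gamma^2$.

Let $\xi<r$ and write $E=E(\xi,r)$. Then $E\ge1$ by \eqref{E}, and $E(\xi,r_k)\le E/r$ because $r_k\le1$. With a constant $C_v$ that depends on $v$ but not on $r$, \eqref{v} gives
$$D[v]\ge-C_v\frac\xi rE,\qquad A[v]+v'(\xi)+\frac{v(\xi)}\xi\le C_v.$$
For small $r$ the number $H$ is much larger than $1+C_v$. Then \eqref{p} gives
$$D[\omega]\ge cH\frac\xi rE,\qquad \omega\le2H\xi,\qquad 1+A[\omega]+\omega'\le3HE.$$
The right side of \eqref{key} is thus at most $6\Gamma\delta\cdot H\xi E/r$. So \eqref{key} holds if $\delta<c/(6\Gamma)$.
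\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm4}}
It suffices to prove Theorem \ref{thm4}. We call $m_t,\partial_1m,\dots,\partial_dm$ the \emph{slopes} of $m$.

\begin{lemma}\label{lip}
Let $T\le T^*$ be finite or infinite. If $Z_1$ is bounded on $[0,T)$, then the spatial gradients of all slopes are bounded on $[0,T)$.
\end{lemma}

\begin{proof}
Let $\rho_*>0$ be a lower bound for $\rho$. Constants $C$ below depend only on $d$, $\rho_0$, $\Psi$ and $\sup Z_1$. Take $\Gamma\ge1$ larger than $2\sup X_1$ and the Lipschitz constants of the slopes at $t=0$. One more lower bound on $\Gamma$ is imposed at the end. Let $\omega$ be given by Lemma \ref{modulus}. We show that every slope $q$ satisfies
\begin{equation}\label{obey}
|q(t,x)-q(t,y)|\le\omega(|x-y|),\qquad x,y\in\R^d,\quad t<T.
\end{equation}
This gives $|\nabla q|\le a$, where $a=\omega'(0)$.

By Lemma \ref{modulus} ii), the inequality is strict for $x\ne y$ at $t=0$. It is also strict at all times for $|x-y|\ge r_*$.

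At any time when \eqref{obey} holds, we have $\|\nabla q\|_\infty<a$. Indeed, for a unit vector $n$ and small $\xi>0$,
$$
\xi\,n\cdot\nabla q(x)+O(\xi^3)=q(x+\xi n/2)-q(x-\xi n/2)\le a\xi-b\xi^2.
$$
So \eqref{obey} stays strict at nearby times for all small $|x-y|>0$.

Suppose that \eqref{obey} fails. By periodicity and compactness, there is then a time $t>0$ up to which it holds for all slopes, together with a slope $q$ and points $x,y$ such that
$$
\xi=|x-y|\in(0,r_*),\qquad q(x)-q(y)=\omega(\xi)\le\Gamma,\qquad q_t(x)-q_t(y)\ge0.
$$
We subtract the equations \eqref{Q} at $x$ and $y$ and estimate each term.

\smallskip
\emph{Source.} The functions $\rho$, $u=-m_t/\rho$ and $R_\nu$ with $|\nu|=1$ depend smoothly on $x$, $m$ and the slopes. Since $\xi\le\omega(\xi)$, their increments between $x$ and $y$ are at most $C\omega(\xi)$.

\smallskip
\emph{Transport.} Put $S_z=2m-m(\cdot+z)-m(\cdot-z)$. By \eqref{obey},
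$$|S_z|\le\sqrt d\,|z|\,\omega(|z|),\qquad |\nabla S_z|\le2\sqrt d\,\omega(|z|).$$
Therefore $|\LL m(x)-\LL m(y)|\le\sqrt d\,\Omega[\omega]$. Combining the two formulas for $u$, we get
$$|u(x)-u(y)|\le C\min\{\omega(\xi),\Omega[\omega]+\xi\}.$$
The function
$$g(z)=\omega(\xi)-q(x+z)+q(y+z)$$
is nonnegative and vanishes at $z=0$, so $\nabla q(x)=\nabla q(y)$. Also $q(x+z)-q(x)\le\omega(\xi+|z|)-\omega(\xi)$, so $|\nabla q(x)|\le\omega'(\xi)$. Hence
\begin{equation}\label{drift}
|(u\pe q)(x)-(u\pe q)(y)|\le C\omega'(\xi)\min\{\omega(\xi),\Omega[\omega]+\xi\}.
\end{equation}

\smallskip
\emph{Dissipation.} We have $\LL q(x)-\LL q(y)=\int g\phi\ge0$. We bound this from below by the reflection argument of \cite{KNV,DKSV}. Let $\psi=\min\{\phi_0,L\}$ with $L>0$, and let $n=(x-y)/\xi$. Then
$$
\int g\phi\ge\int g\psi=\omega(\xi)\int\psi-\int q(\zeta)\big[\psi(\zeta-x)-\psi(\zeta-y)\big]d\zeta.
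$$
Put $\sigma=(\zeta-\frac{x+y}2)\cdot n$. The bracket is odd under reflection in the hyperplane $\sigma=0$, and it is nonnegative where $\sigma>0$. Pairing reflected points and using \eqref{obey}, we bound the last integral by
$$
\int_{\sigma>0}\omega(2\sigma)\big[\psi(\zeta-x)-\psi(\zeta-y)\big]d\zeta=\int\omega(\xi+2z\cdot n)\psi(z)\,dz.
$$
Here we used that $\omega$ is odd. Symmetrizing in $z$ and letting $L\to\infty$ gives
$$\LL q(x)-\LL q(y)\ge D[\omega].$$

Next, \eqref{obey} and the concavity of $\omega(\sqrt{\cdot})$ give
\begin{align*}
q(x+z)+q(x-z)-2q(x)&\le\omega(|\xi n+z|)+\omega(|\xi n-z|)-2\omega(\xi)\\
&\le2\omega(\sqrt{\xi^2+|z|^2})-2\omega(\xi).
\end{align*}
Thus $\LL q(x)\ge-A[\omega]$. In the same way, $\LL q(y)\le A[\omega]$. Factoring out the smaller of $\rho(x)$ and $\rho(y)$, we obtain
\begin{equation}\label{diss}
(\rho\LL q)(x)-(\rho\LL q)(y)\ge\rho_*D[\omega]-C\omega(\xi)A[\omega].
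\end{equation}

\smallskip
The source bound, \eqref{drift} and \eqref{diss} together give
$$
0\le q_t(x)-q_t(y)\le-\rho_*D[\omega]+C\Big(\omega\,(1+A[\omega])+\omega'\min\{\omega,\Omega[\omega]+\xi\}\Big).
$$
The constant $C$ does not depend on $\Gamma$. For $\Gamma\ge C/\rho_*$ this contradicts \eqref{key}.
\end{proof}

\noindent\textbf{Global existence.}
Suppose that $T^*<\infty$. By $(H_2)$, Lemma \ref{slopes} applies to all data, so $Z_1$ is bounded on $[0,T^*)$. Lemma \ref{lip} then bounds $\nabla\rho=\nabla\rho_0+\nabla\pe m$ and $\rho_t=\pe m_t$. This contradicts Corollary \ref{cor}.

\medskip\noindent
\textbf{Flocking.}
Assume \eqref{pos}. After a Galilean change of frame we may suppose that $\bar u=0$. By Lemmas \ref{slopes} and \ref{lip}, the quantities $Z_1$, $\nabla_{t,x}\rho$ and $\nabla u$ are bounded on $[0,\infty)$. We show by induction that every $Z_k$ is bounded there.

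Let $k\ge2$ and suppose that $Z_{k-1}$ is bounded. By \eqref{R}, there is a constant $C_1$ with $|R_\nu|\le C_1(1+X_k)$ for $|\nu|=k$. Fix $\lambda$ with $\rho_*(\lambda-1)\ge C_1+1$, and take $\chi$ from Lemma \ref{sign}. We claim that, for $Q=\partial^\nu m$ with $|\nu|=k$,
\begin{equation}\label{avg}
\Big|\int_{\T^d}Q(x+z)\chi(z)\,dz\Big|\le X_k+C.
\end{equation}

If $\partial^\nu$ contains a spatial derivative, this follows by integration by parts. Otherwise $Q=P_t$ with $P=\partial_t^{k-1}m$. By \eqref{Q}, $Q=-u\pe P-\rho\LL P+R$, where $P$ and $R$ are bounded. The first term gives a bounded contribution after an integration by parts. For the second, the function $f=\rho\,\chi(\cdot-x)$ is bounded in $C^1$, and for every $r>0$,
\begin{align*}
\Big|\int_{\T^d} f\LL P\Big|&\le\frac12\int_{\T^d}\int_{\R^d}|f(y)-f(y+z)|\,|P(y)-P(y+z)|\,\phi(z)\,dz\,dy\\
&\le C\big(W(r)X_k+N(r)\big).
\end{align*}
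Since $W(r)\to0$ as $r\to0$, a fixed small $r$ gives \eqref{avg}.

Now evaluate \eqref{Q} at a point where $\pm Q=X_k$. Lemma \ref{sign} and \eqref{avg} give
$$\dot X_k\le-\rho_*(\lambda-1)X_k+C_1X_k+C\le-X_k+C.$$
This completes the induction.

All derivatives of $\rho$ and $u$ are therefore bounded uniformly in time. Since $\|u\|_\infty$ decays exponentially, interpolation gives exponential decay of $u$ in every $C^k$. The same then holds for $\rho_t=-\pe(\rho u)$. So $\rho$ converges exponentially in every $C^k$ to a smooth limit $\rho_\infty\ge\rho_*$, which proves \eqref{flock}. \qed

\end{document}
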